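# THE OPTIMAL RATE IN HOCHMAN'S UPCROSSING INEQUALITY

Claude

*Autonomous unpublished manuscript*

Hochman bounded the probability that a stationary array makes $k$ upcrossings by $c\rho^k$ plus an error term, where $\rho$ depends on a filling parameter $\delta<1/4$. His proof gives an exponent $\log(1/\rho)$ of order $\delta^2/\log^2(1/\delta)$. We prove the inequality for all $0<\delta<1$, with $c=6$ and an exponent asymptotic to $\delta/(2\log(1/\delta))$, and we show that this is optimal, including the leading constant. We also find the optimal asymptotics as $\delta\to1$. The results give the asymptotically sharp decay rate for upcrossings in Kingman's theorem, and show that Ivanov's inequality does not extend to subadditive processes.

**1. Introduction.** An *upcrossing* of $[s,t]$ by a real sequence $(S_n)$ is a pair $i<j$ with $S_i<s$ and $S_j>t$. The sequence *has $k$ upcrossings* if there are such pairs with $i_1<j_1<\dots<i_k<j_k$.

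Ergodic theorems come with no universal speed of convergence, but the probability of $k$ upcrossings can often be bounded independently of the process. For ergodic averages, the first bound of this kind is due to Bishop [2]. Ivanov [6] (see also [3]) proved that the averages of a nonnegative stationary process cross $[a,b]$ downward $k$ times with probability at most $(a/b)^k$. Equivalently, if $(Y_i)$ is stationary, $Y_i\le M$ and $s<t<M$, then

$$\mathbb P\Big(\frac1n\sum_{i=1}^nY_i\text{ has $k$ upcrossings of }[s,t]\Big)\le(1-\delta)^k,\qquad \delta=\frac{t-s}{M-s}.\tag{1.1}$$

Kalikow and Weiss [7] obtained exponential bounds for actions of $\mathbb Z^d$. Other groups are treated in [4, 9], and subadditive processes in [8].

Hochman [5] found an inequality that needs no additivity. Let $(S_{i,j})_{1\le i\le j}$ be a *stationary array*, meaning that $(S_{i+1,j+1})$ has the same law as $(S_{i,j})$. Call an integer interval $[i;j]$ *low* if $S_{i,j}<s$. Say that an interval of length $n$ is *$\delta$-filled* if some disjoint low subintervals leave fewer than $\delta n$ of its points uncovered. Let $B_k$ be the event that, for some $n>k$, we have $S_{1,n}>t$ and $[1;n]$ is $\delta$-filled. Theorem 1.1 of [5] states that, for $0<\delta<1/4$,

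$$\mathbb P\big((S_{1,n})\text{ has $k$ upcrossings of }[s,t]\big)\le c\rho^k+\mathbb P(B_k),\tag{1.2}$$

where $c$ and $\rho<1$ depend only on $\delta$. Following the constants through the proof gives $\log(1/\rho)$ of order $\delta^2/\log^2(1/\delta)$. Moriakov [10] extended (1.2) to groups of polynomial growth by the same method, and we know of no better rate in the literature.

In view of (1.1), one might expect the true exponent to be of order $\delta$. It turns out to be smaller by a logarithmic factor.

It is convenient to remove the error term. Let $N_\delta$ be the supremum of the $k$ for which $(S_{1,n})$ has upcrossings $i_1<j_1<\dots<i_k<j_k$ such that none of the intervals $[1;j_m]$ is $\delta$-filled. Logarithms are natural, and throughout the paper

$$L=\log\frac1\delta,\qquad \Lambda=\Lambda(\delta)=\frac{L+\log(L+5)+12}{\delta}.$$

THEOREM 1.1. *For every stationary array, all $s<t$, all $0<\delta<1$ and all $k\ge1$,*

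$$\mathbb P(N_\delta\ge k)\le\min\Big\{6e^{-k/\Lambda(\delta)},\ \Big(\frac{2(1-\delta)}{\delta}\Big)^k\Big\}.$$

At most $k/2$ successive upcrossings are completed by time $k$. Hence

$$\mathbb P\big((S_{1,n})\text{ has $k$ upcrossings of }[s,t]\big)\le \mathbb P(N_\delta\ge k/2)+\mathbb P(B_k),\tag{1.3}$$

and (1.2) holds for every $0<\delta<1$ with $c=6$ and $\rho=e^{-1/(2\Lambda)}$.

Both bounds in Theorem 1.1 are asymptotically optimal. Let $\rho_*(\delta)$ be the infimum of those $\rho$ for which there is a $c$ with $\mathbb P(N_\delta\ge k)\le c\rho^k$ for all stationary arrays and all $k$.

THEOREM 1.2. *As $\delta\to0$,*

$$\log\frac1{\rho_*(\delta)}=\frac{\delta}{\log(1/\delta)+O(\log\log(1/\delta))}.\tag{1.4}$$

*For every $0<\delta<1$,*

$$\frac{2(1-\delta)}{2-\delta}\le\rho_*(\delta)\le\frac{2(1-\delta)}{\delta},\tag{1.5}$$

*so $\rho_*(\delta)\sim2(1-\delta)$ as $\delta\to1$. If $\rho_H(\delta)$ is the infimum of the admissible $\rho$ in (1.2), then (1.4) and (1.5) also hold with $\rho_H(\delta)^2$ in place of $\rho_*(\delta)$.*

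We do not determine $\rho_*(\delta)$ exactly for fixed $\delta$, nor the second-order term in (1.4).

The first application sharpens Theorem 1.2 of [5]. An array $(X_{i,j})$ is *subadditive* if $X_{i,j}\le X_{i,m}+X_{m+1,j}$ for $i\le m<j$.

THEOREM 1.3. *Let $s<t<M$ and $\delta=(t-s)/(M-s)$. If $(X_{i,j})$ is stationary and subadditive and $X_{1,1}\le M$, then the probability that $(X_{1,n}/n)$ has $k$ upcrossings of $[s,t]$ obeys the bound of Theorem 1.1. The infimum of those $\rho$ for which this probability is $O(\rho^k)$, uniformly over such arrays, satisfies (1.4) and (1.5).*

Since $2(1-\delta)/(2-\delta)>1-\delta$, inequality (1.1) fails for subadditive processes for every $\delta$, even if a constant factor is allowed.

The second application sharpens Theorem 1.3 of [5]. Here we make no claim of optimality.

THEOREM 1.4. *Let $(Y_n)$ be a stationary process on $a\ge2$ symbols, let $P(w)$ be the probability of the word $w$, and put $I_n=-\log P(Y_1\cdots Y_n)$. For $0\le s<t\le\log a$ and $\delta=(t-s)/(3\log(2a))$,*

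$$\mathbb P\big((I_n/n)\text{ has $k$ upcrossings of }[s,t]\big)\le 8e^{-k/(2\Lambda(\delta))}.$$

From [5] we take the reduction to a deterministic problem about intervals. The idea of proving that certain unions of intervals grow exponentially comes from [5, 7]. The proof in [5] discards most upcrossings in order to separate scales, and then iterates the Vitali lemma. We keep all upcrossings, and charge each one to a set of record times, in the spirit of F. Riesz's rising sun lemma. The logarithm appears because one point can be charged on about $\log(1/\delta)$ scales.

In Section 2, we deduce the two applications from Theorem 1.1. Section 3 contains the examples that prove optimality. In Section 4, we reduce Theorem 1.1 to a counting lemma, which is proved in Section 5.

**2. The subadditive and Shannon–McMillan–Breiman theorems.**

PROOF OF THE UPPER BOUND IN THEOREM 1.3. As in [5], put $S_{i,j}=X_{i,j}/(j-i+1)$. If disjoint low intervals leave $g<\delta n$ points of $[1;n]$ uncovered, then

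$$X_{1,n}\le s(n-g)+Mg<tn.$$

Thus every upcrossing is counted by $N_\delta$, and Theorem 1.1 applies. □

PROOF OF THEOREM 1.4. We compare $I_n$ with a subadditive code length. Put $\eta=(t-s)/3$ and $M=\log(2a)$, so that $\delta=\eta/M\le\eta$. Since $e^2<8$, we may assume that $k\ge4\Lambda$.

For a word $w$ of length $l$, let $\pi(w)=P(w)/(l(l+1))$ if $l\ge2$, and $\pi(w)=1/(2a)$ if $l=1$. Let $X(w)$ be the minimum of $-\sum_i\log\pi(w_i)$ over all factorizations $w=w_1\cdots w_r$. The array $X_{i,j}=X(Y_i\cdots Y_j)$ is stationary and subadditive, and $X_{1,1}=M$. For $n>k$,

$$X_{1,n}\le I_n+2\log(n+1)\le I_n+\eta n.$$

The second inequality holds because $\log(n+1)/n$ decreases and

$$2\log(4\Lambda+1)\le2(L+\log5)+2\log(\delta\Lambda)\le4\delta\Lambda.$$

For the other direction we use a standard coding argument (cf. [1]). We have

$$\sum_{w\text{ of length }n}e^{-X(w)}\le\sum_{r\ge1}\ \sum_{l_1+\dots+l_r=n}\ \prod_{i=1}^r\frac1{l_i(l_i+1)}\le1,$$

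since the middle expression is the probability that a renewal process visits $n$. Therefore $\mathbb P(X_{1,n}<I_n-\eta n)\le e^{-\eta n}$. The sum of these probabilities over $n>k$ is at most $e^{-\delta k}/\delta\le e^{-k/(2\Lambda)}$.

Outside an event of this probability, $|X_{1,n}-I_n|\le\eta n$ for all $n>k$. In that case $k$ upcrossings of $[s,t]$ by $I_n/n$ give $\lfloor k/2\rfloor$ upcrossings of $[s+\eta,t-\eta]$ by $X_{1,n}/n$. Now $\eta/(M-s-\eta)\ge\delta$, and $\Lambda(\cdot)$ is decreasing and at least $12$. By Theorem 1.3, the probability in question is at most

$$6e^{-\lfloor k/2\rfloor/\Lambda}+e^{-k/(2\Lambda)}\le8e^{-k/(2\Lambda)}.\qquad\square$$

**3. Two examples and the optimality of the rate.** The following notation is used in the rest of the paper. We identify $[i;j]$ with the real interval $[i-1,j)$, and write $|\cdot|$ for Lebesgue measure and $\#$ for cardinality.

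Let $\mathcal U$ be a family of intervals $[x,u)$ with integers $x<u$. For real $y\le z$, let $G(y,z)$ be the least measure left uncovered in $[y,z)$ by disjoint members of $\mathcal U$ contained in $[y,z)$. The function $G$ is subadditive.

A *crossing* is a triple of integers $(x,u,v)$, with $x<u<v$, such that

$$[x,u)\in\mathcal U\qquad\text{and}\qquad G(x,v)\ge\delta(v-x).$$

A *chain of length $k$ at $x$* is a sequence of crossings $(x,u_j,v_j)$ with $u_1<v_1<\dots<u_k<v_k$. We say that it *ends* at $v_k$.

Suppose that $\mathcal U$ consists of subintervals of $[0,T)$, where $T$ is an integer. Suppose also that each point of $E\subseteq\{0,\dots,T-1\}$ has a chain of length $k$ ending before $T$. Extend $\mathcal U$ with period $T$ and translate it by a uniform element of $\{0,\dots,T-1\}$. Set $S=s-1$ on the members of the resulting family and $S=t+1$ on all other intervals. This gives a stationary array with

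$$\mathbb P(N_\delta\ge k)\ge\#E/T.\tag{3.1}$$

The first example is built by substituting a finite pattern into itself.

LEMMA 3.1. *Let $\mathcal U$ consist of subintervals of $[0,T)$, and let $D$ be the set of their left endpoints. Suppose that each $d\in D$ satisfies $[d,d+1)\in\mathcal U$ and has a chain of length $\nu(d)\ge1$ ending before $T$. Then*

$$\log\frac1{\rho_*(\delta)}\le\frac{T-\#D}{\sum_{d\in D}\nu(d)}.$$

PROOF. Let $E_n$ be the set of integers $x=\sum_{l=0}^{n-1}d_lT^l$ with all digits $d_l\in D$. For such an $x$, put $b_l=\sum_{m>l}d_mT^m$. Let $\mathcal U_n$ consist of the intervals

$$[x,\ b_l+T^lu),\qquad x\in E_n,\quad 0\le l<n,\quad [d_l,u)\in\mathcal U,$$

and call $l$ the level of such an interval.

We claim that if $(d_l,u,v)$ is a crossing for $\mathcal U$ with $v<T$, then $(x,b_l+T^lu,b_l+T^lv)$ is a crossing for $\mathcal U_n$. Consider disjoint members of $\mathcal U_n$ inside $V=[x,b_l+T^lv)$, and call the sets $b_l+T^l[d,d+1)$, $d\in D$, *cells*. No member has level greater than $l$, since it would end at a multiple of $T^{l+1}$. Each member of level less than $l$ lies in a cell.

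Extend each member of level $l$ leftward to the beginning of the cell in which it starts. The extended intervals remain disjoint, because their right endpoints are multiples of $T^l$. Add to them those cells with $d_l\le d<v$ that they do not cover. The result is a rescaled disjoint subfamily of $\mathcal U$ inside $[d_l,v)$. It covers the original members and the cell containing $x$. The uncovered part of $V$ therefore has measure at least

$$T^lG(d_l,v)\ge\delta T^l(v-d_l)\ge\delta|V|,$$

which proves the claim.

At $x$, the crossings of level $l$ end before the next multiple of $T^{l+1}$, while intervals of level $l+1$ end at such multiples. So the crossings of all levels join into a chain of length $\sum_l\nu(d_l)$.

Let $\bar\nu$ be the mean of $\nu$ on $D$, and let $0<\nu'<\bar\nu$. By the law of large numbers, for large $n$ at least half of the points of $E_n$ have a chain of length at least $\nu'n$. Then (3.1) gives an array with $\mathbb P(N_\delta\ge\nu'n)\ge\frac12(\#D/T)^n$. Letting $n\to\infty$ and then $\nu'\to\bar\nu$, we obtain

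$$\log\frac1{\rho_*(\delta)}\le\frac{\log(T/\#D)}{\bar\nu}\le\frac{T-\#D}{\bar\nu\,\#D}.\qquad\square$$

PROPOSITION 3.2. *There is an absolute constant $C$ such that, for all small $\delta$,*

$$\log\frac1{\rho_*(\delta)}\le\frac{\delta}{L-2\log L-C}.$$

PROOF. The pattern has one large hole, in which points at many different distances make their crossings. Small barriers keep the different distances from interfering with one another.

Put $Q=\lfloor1/\delta\rfloor$ and $q=\lceil L\rceil$, and take $\delta$ so small that $Q\ge q^3$. Let

$$J=\lfloor q\log(Q/q^2)\rfloor,\qquad g_j=q^{J+1}(1+1/q)^j,\qquad T_j=Qg_j\qquad(0\le j\le J).$$

These are integers, and $q\le g_j\le T_0/q^2$.

We work in $[-T_J,0)$. The *hole* is $[-T_0,0)$. For $1\le j\le J$, the *$j$th barrier* is $[-T_{j-1}-g_j,-T_{j-1})$, and $D_j$ is the set of integers in $[-T_j,-T_{j-1}-g_j)$. Put $\nu_j=\lfloor T_0/(g_j+1)\rfloor$ and

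$$u_{j,i}=-T_0+i(g_j+1),\qquad v_{j,i}=u_{j,i}+g_j\qquad(0\le i<\nu_j).$$

Let $\mathcal U$ consist of the intervals $[x,x+1)$ and $[x,u_{j,i})$ with $x\in D_j$, $1\le j\le J$ and $0\le i<\nu_j$.

Fix $x\in D_j$ and consider disjoint members of $\mathcal U$ inside $[x,v_{j,i})$. Suppose that one of them is $[x',u_{j,i'})$ with $x'\in D_j$. Then $i'\le i$, and $[u_{j,i},v_{j,i})$ is uncovered, because no member starts in the hole. If there is no such member, then the $j$th barrier is uncovered. In both cases,

$$G(x,v_{j,i})\ge g_j\ge\delta T_j\ge\delta(v_{j,i}-x).$$

So each $x\in D_j$ has a chain of length $\nu_j$ ending before $0$.

The number of integers of $[-T_J,0)$ outside $\bigcup D_j$ is

$$T_0+\sum_{j=1}^Jg_j\le T_0+(q+1)g_J=(1+O(1/q))\,T_0.$$

Also, $\#D_j=g_j(Q/(q+1)-1)$ and $\nu_j=(1-O(1/q))T_0/g_j$, uniformly in $j$. Hence

$$\sum_{j=1}^J\nu_j\,\#D_j=(1-O(1/q))\frac{JQT_0}{q}=(1-O(1/q))\,T_0\,Q\log(Q/q^2).$$

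The ratio of the second quantity to the first is at least $(L-2\log L-C)/\delta$. Translate by $T_J$ and apply Lemma 3.1. □

The second example uses the fact that two intervals which overlap, however slightly, cannot both belong to a disjoint family.

PROPOSITION 3.3. *For every $0<\delta<1$, we have $\rho_*(\delta)\ge2(1-\delta)/(2-\delta)$.*

PROOF. Fix $k$ and a rational $0<a<1-\delta$. For $0\le j\le k$, put $w_j=w_0(1+1/a)^j$ and $\ell_j=w_j/a$, so that $w_{j+1}=w_j+\ell_j$. Choose $w_0$ so that all these numbers are integers, and so large that $\ell_0\ge w_0+2$, $\ell_{j+1}\ge2\ell_j+2$ and

$$an\le(1-\delta)(n-1)\qquad\text{for all }n\ge\ell_0-w_0.\tag{3.2}$$

Let $E_0=\{0,\dots,w_0-1\}$ and $\mathcal U_0=\{[x,w_0):x\in E_0\}$. Define $E_{j+1}=E_j\cup(\ell_j+E_j)$ and

$$\mathcal U_{j+1}=\mathcal U_j\cup(\ell_j+\mathcal U_j)\cup\{[x,w_{j+1}):x\in E_j\}\cup\{[x,2\ell_j):x\in\ell_j+E_j\}.$$

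By induction, $E_j\subseteq[0,w_j)$, and the members of $\mathcal U_j$ start in $E_j$ and end before $\ell_j-1$.

For $x\in E_j$, let $F_j(x)$ be the largest total length of disjoint members of $\mathcal U_j$ inside $[x,\infty)$. We claim that

$$F_j(x)\le w_j-ax=a(\ell_j-x).\tag{3.3}$$

This is clear for $j=0$. Assume it for $j$, and consider disjoint members of $\mathcal U_{j+1}$ inside $[x,\infty)$.

Suppose first that $x\in E_j$. If one of the members is $[x',w_{j+1})$ with $x'\in E_j$, then all the others lie to its left, so the total length is at most $w_{j+1}-x$. Otherwise, the members from $\mathcal U_j$ contribute at most $w_j-ax$, and the others lie in $[\ell_j,2\ell_j)$. The total is then at most $w_{j+1}-ax$.

If instead $x=\ell_j+y$ with $y\in E_j$, then all members lie in $[x,2\ell_j)$. The total is at most $\ell_j-y\le\ell_j-ay=w_{j+1}-ax$. This proves (3.3).

By (3.2) and (3.3), $(x,u,\ell_j-1)$ is a crossing for $\mathcal U_j$ whenever $[x,u)\in\mathcal U_j$. It follows by induction that each $x\in E_j$ has a chain of length $j+1$ ending at $\ell_j-1$. Indeed, none of the new intervals in $\mathcal U_{j+1}$ lies inside $[0,\ell_j-1)$ or $[\ell_j,2\ell_j-1)$. So the old chains and their translates persist, and the new interval starting at $x$ supplies one more crossing.

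By (3.1), there is an array with

$$\mathbb P(N_\delta\ge k+1)\ge\frac{2^kw_0}{\ell_k}=a\Big(\frac{2a}{1+a}\Big)^k.$$

Let $k\to\infty$ and then $a\to1-\delta$. □

PROOF OF THEOREM 1.2. Theorem 1.1 and Propositions 3.2 and 3.3 give (1.4) and (1.5). By (1.3), $\rho_H(\delta)^2\le\rho_*(\delta)$. The bounds in the two propositions are continuous in $\delta$, so it remains to show that $\rho_H(\delta)^2\ge\rho_*(\delta')$ whenever $\delta<\delta'<1$.

Take any stationary array, and let $\mathcal U$ be its family of low intervals. Fix $k$ and put $H=\lceil2k/(\delta'-\delta)\rceil$. Define a new array as follows, for integers $x\ge0$:

- it equals $s-1$ on $[Hx,Hu)$ when $[x,u)\in\mathcal U$, and on $[Hx,Hx+n)$ for odd $n\le2k$;
- it equals $t+1$ on $[Hx,Hv)$ when $G(x,v)\ge\delta'(v-x)$, and on $[Hx,Hx+n)$ for even $n\le2k$;
- it equals $s$ on all other intervals.

Moving the origin to an independent uniform point of $\{0,\dots,H-1\}$ makes this array stationary.

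The low intervals of length at most $2k$ cover at most a fraction $\delta'-\delta$ of any $[Hx,Hv)$. Hence $B_{2k}$ is empty for the new array. The new array has $2k$ upcrossings with probability at least $\mathbb P(N_{\delta'}\ge k)/H$, where $N_{\delta'}$ refers to the original array. So (1.2) implies $\mathbb P(N_{\delta'}\ge k)\le cH\rho^{2k}$. Since $H=O(k)$, we get $\rho_*(\delta')\le\rho^2$. □

END OF THE PROOF OF THEOREM 1.3. Again it suffices to bound the infimum from below by $\rho_*(\delta')$ for each $\delta<\delta'<1$. Choose $s'<s$ with $s'+(M-s')\delta'>t$. Given a stationary array, form $G$ from its low intervals and set

$$X_{i,j}=s'(j-i+1)+(M-s')\,G(i-1,j).$$

This array is stationary and subadditive, and $X_{1,1}\le M$. The sequence $(X_{1,n}/n)$ has at least $N_{\delta'}$ upcrossings of $[s,t]$. □

**4. Reduction of Theorem 1.1 to a counting lemma.** Put $\beta=\delta/(1-\delta)$. The deterministic content of Theorem 1.1 is the following.

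LEMMA 4.1. *Let $\mathcal U$ be any family of intervals $[x,u)$ with integer endpoints, and let $E\subseteq\{0,\dots,R-1\}$. If every $x\in E$ has a chain of length $k$ ending at or before $R$, then*

$$\#E\le\min\{6e^{-k/\Lambda},\ (2/\beta)^k\}\cdot R.$$

PROOF OF THEOREM 1.1. Let $\mathcal U$ be the random family of low intervals. Let $C_x^n$ be the event that $x$ has a chain of length $k$ ending at or before $x+n$. By stationarity, its probability does not depend on $x\ge0$.

Apply Lemma 4.1 to the set of $x\in\{0,\dots,R-n\}$ for which $C_x^n$ occurs, and take expectations. This gives

$$(R-n+1)\,\mathbb P(C_0^n)\le\min\{6e^{-k/\Lambda},(2/\beta)^k\}\cdot R.$$

Let $R\to\infty$ and then $n\to\infty$. The events $C_0^n$ increase, and their union contains $\{N_\delta\ge k\}$. □

**5. Proof of Lemma 4.1.** We may assume that $E$ is nonempty. Put

$$W(y,z)=G(y,z)-\delta(z-y),$$

which is again subadditive. For real $z$, let $p(z)$ be the largest integer $y<z$ with $W(y,z)\le0$, and let $p(z)=-\infty$ if there is none.

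The *width* of a crossing $c=(x,u,v)$ is $r(c)=u-x$. We charge $c$ to the set

$$Z_c=\{z\in(u,v]:\ x\le p(z)<u\}.$$

The function $p$ does not depend on the crossing. This is what will let us control the overlaps of the sets $Z_c$.

LEMMA 5.1. *Every crossing $c$ satisfies $|Z_c|\ge\beta\,r(c)$.*

PROOF. Write $c=(x,u,v)$, $r=r(c)$ and $f(z)=W(x,z)$. On each interval $[n,n+1)$ with $n\ge x$ an integer, $f$ is linear with slope $1-\delta$. Its jumps at the integers are downward. Moreover, $f(u)=-\delta r$ and $f(v)\ge0$.

Let $h\in(-\delta r,0)$ be different from the values of $f$ at the integers of $[u,v]$, and put $z=\inf\{z'\ge u:f(z')>h\}$. Since $f$ is right-continuous and has no upward jumps, $f(z)=h$ and $u<z<v$. Every integer $y\in[u,z)$ has $f(y)<h$, so subadditivity gives

$$W(y,z)\ge f(z)-f(y)>0.$$

On the other hand, $W(x,z)=h<0$. Thus $x\le p(z)<u$, that is, $z\in Z_c$.

So $f(Z_c)$ contains all but finitely many points of $(-\delta r,0)$. Therefore $\delta r\le|f(Z_c)|\le(1-\delta)|Z_c|$. □

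Call a crossing *short* if $v-u\le u-x$, and *long* otherwise. The short crossings account for the main term of $\Lambda$.

LEMMA 5.2. *If the chains in Lemma 4.1 consist of short crossings, then*

$$\#E\le e^{1-k/\Lambda_1}R,\qquad\text{where }\ \Lambda_1=\frac{L+\log(L+5)+6}{\delta}.$$

PROOF. Put $\varepsilon=1/(L+5)$ and $\sigma(z)=z-p(z)$. Define

$$\varphi(\tau)=\frac1{\max\{1/2,\ \tau-1\}}\qquad\text{for }0\le\tau\le1+\frac1{\varepsilon\delta},$$

and $\varphi(\tau)=0$ for larger $\tau$. This function is nonincreasing, and its integral is $\Phi=3+\log(2/(\varepsilon\delta))$. Let $K_z(y)=\varphi(y/\sigma(z))/\sigma(z)$ for $y\ge0$, with $K_z=0$ if $\sigma(z)=\infty$.

For a short crossing $c=(x,u,v)$ of width $r$, let

$$Z_c'=\{z\in Z_c:z-u\ge\varepsilon\delta r\}.$$

Since $\beta\ge\delta$, Lemma 5.1 gives $|Z'_c|\ge(1-\varepsilon)\delta r$. For $z\in Z_c'$ and $\sigma=\sigma(z)$, we have

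$$\varepsilon\delta r\le z-u<\sigma\le z-x\le2r.$$

As $z-x=r+(z-u)$, it follows that

$$\max\Big\{\frac12,\ \frac{z-x}{\sigma}-1\Big\}\le\frac r\sigma\le\frac1{\varepsilon\delta},$$

and hence $1/r\le K_z(z-x)$. The sets $Z'_c$ belonging to one chain are disjoint. Summing $|Z_c'|/r(c)$ over the chain at $x\in E$, we obtain

$$(1-\varepsilon)\delta k\le\int_{x+1}^RK_z(z-x)\,dz.\tag{5.1}$$

We sum (5.1) over $x\in E$ using the one-sided maximal function

$$E^*(m)=\max_{l\in\mathbb N}\frac{\#(E\cap[m-l,m))}{l},\qquad m\in\mathbb Z.$$

Fix $z$ and put $m=\lfloor z\rfloor$. Since $K_z$ is nonincreasing, summation by parts gives

$$\sum_{x\in E,\ x\le z-1}K_z(z-x)\le\sum_{n\ge1}\mathbf 1_E(m-n)K_z(n)\le E^*(m)\sum_{n\ge1}K_z(n)\le\Phi E^*(m).\tag{5.2}$$

We also have the classical maximal inequality $\#\{m:E^*(m)>\lambda\}\le\#E/\lambda$. To see it, take the largest such $m$ and an interval $[m-l,m)$ in which $E$ has density greater than $\lambda$. Discard the $l$ integers of $(m-l,m]$ and repeat. The intervals chosen are disjoint, so their total length is at most $\#E/\lambda$. Consequently,

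$$\sum_{m=1}^RE^*(m)\le\int_0^1\min\Big\{R,\frac{\#E}\lambda\Big\}\,d\lambda=\#E\,\Big(1+\log\frac R{\#E}\Big).\tag{5.3}$$

Combining (5.1)–(5.3), we get $(1-\varepsilon)\delta k\le\Phi\,(1+\log(R/\#E))$. The lemma follows, because

$$\frac{\Phi}{1-\varepsilon}\le\big(L+4+\log(L+5)\big)\frac{L+5}{L+4}\le L+\log(L+5)+6.\qquad\square$$

For the remaining estimates, fix at each $x\in E$ a chain $c_j(x)=(x,u_j(x),v_j(x))$, $1\le j\le k$, ending at or before $R$. Put

$$A_j=\bigcup_{x\in E}[x,u_j(x))\quad(1\le j\le k),\qquad A_{k+1}=[0,R].$$

These sets increase with $j$, and

$$|A_1|\ge\#E,\qquad Z_{c_j(x)}\subseteq A_{j+1}.\tag{5.4}$$

LEMMA 5.3. *If the chains consist of long crossings, then $\#E\le e^{7/6-\delta k/6}R$.*

PROOF. We first show that, for $1\le i\le k$,

$$|A_{i+1}|\ge\frac\beta6\sum_{j=1}^i|A_j|.\tag{5.5}$$

Say that two crossings $c=(x,u,v)$ and $c'=(x',u',v')$ *meet* if $[x,u)$ intersects $[x',u')$ and $(u,v]$ intersects $(u',v']$. If they do not meet, then $Z_c\cap Z_{c'}=\varnothing$.

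Go through the crossings $c_j(x)$, with $x\in E$ and $j\le i$, in order of nonincreasing width. Select each one that meets no previously selected crossing. Every crossing in the list then meets a selected crossing of at least the same width, possibly itself. By Lemma 5.1 and (5.4),

$$\beta\sum_{c\text{ selected}}r(c)\le|A_{i+1}|.\tag{5.6}$$

For $y\in A_i$, let $j(y)$ be the least $j$ with $y\in A_j$. Let $x(y)$ be the least $x\in E$ with $y\in[x,u_{j(y)}(x))$. Put

$$\mathcal C(y)=\{c_j(x(y)):j(y)\le j\le i\}.$$

Then $\int_{A_i}\#\mathcal C(y)\,dy=\sum_{j\le i}|A_j|$, and every $(x',u',v')\in\mathcal C(y)$ has $y\in[x',u')$. Since the crossings are long, the widths in $\mathcal C(y)$ more than double at each step.

Fix a selected crossing $c=(x,u,v)$ of width $r$. We count the crossings $c'=(x',u',v')\in\mathcal C(y)$ that meet $c$ and have $r(c')\le r$. They are of two kinds.

(a) *Those with $u'\le u$.* Here $u\in[u',v')$, and this holds for at most one member of a chain. Moreover $u'>x$, so $x-r<x'\le y<u$. The integral over $y$ of the number of such $c'$ is therefore at most $2r$.

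(b) *Those with $u'>u$.* Here $x'<u$, so both $u$ and $y$ lie in $[x',u')$, and $|y-u|<r(c')$. If there are at least $l$ such crossings, then the narrowest has width at most $2^{1-l}r$, so $|y-u|<2^{1-l}r$. The integral over $y$ of their number is at most $\sum_{l\ge1}2^{2-l}r=4r$.

Each member of $\mathcal C(y)$ is counted for some selected $c$. Hence

$$\sum_{j\le i}|A_j|\le6\sum_{c\text{ selected}}r(c),$$

and (5.5) follows from (5.6).

Now let $\theta=e^{\delta/6}-1$, so that $\theta\le\delta/(6-\delta)\le\beta/6$, and let $q=\lceil1/\theta\rceil$. By (5.5), the sums $\Sigma_i=\sum_{j\le i}|A_j|$ satisfy $\Sigma_{i+1}\ge(1+\theta)\Sigma_i$. If $k\ge q$, then $\Sigma_q\ge q\,\#E$, and so

$$R\ge\theta\Sigma_k\ge(1+\theta)^{k-q}\,\#E.$$

The inequality between the outer terms is trivial if $k<q$. It remains to note that $(1+\theta)^k=e^{\delta k/6}$ and $(1+\theta)^q\le e(1+\theta)\le e^{7/6}$. □

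PROOF OF LEMMA 4.1. Put $\Lambda_2=6/\delta$, so that $\Lambda=\Lambda_1+\Lambda_2$. A chain of length $k$ contains at least $k\Lambda_1/\Lambda$ short crossings or at least $k\Lambda_2/\Lambda$ long ones. Split $E$ accordingly, and apply Lemmas 5.2 and 5.3 to the corresponding subchains. We obtain

$$\#E\le(e+e^{7/6})\,e^{-k/\Lambda}R\le6e^{-k/\Lambda}R.$$

For the other bound, use the full chains. By the one-dimensional Vitali lemma [5, Lemma 6.1], every finite family of intervals has a disjoint subfamily covering at least half of its union. Apply this to the intervals $[x,u_j(x))$, $x\in E$. The crossings that correspond to the disjoint subfamily have disjoint sets $Z_c$. Lemma 5.1 and (5.4) then give $|A_{j+1}|\ge\frac\beta2|A_j|$ for $1\le j\le k$. Hence $R\ge(\beta/2)^k\,\#E$. □
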